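# A short proof of the Grothendieck–Lefschetz theorem with base locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brevik and Nollet computed the class group of a general hypersurface containing a fixed subscheme of a normal projective variety. They analyse the blow-up of the base locus and then apply the Lefschetz theorem of Ravindra and Srinivas. We give a short proof that uses neither step. We delete the base locus, and we prove the Lefschetz statement needed on the complement directly, with a dimension count in place of the usual algebraization theory. We also correct the normality assertion in the original statement.

## 1. Introduction

We work over an algebraically closed field $K$ of characteristic zero, for example $\mathbb C$. Varieties are integral, and "general" means "in a dense Zariski open set". The Weil divisor class group $\operatorname{Cl}$ is defined for every variety that is regular in codimension one [H, II.6].

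**Theorem 1.** *Let $X\subset\mathbb P^N$ be a normal projective variety of dimension $n\ge3$. Let $Z\subset X$ be a closed subscheme of codimension $\ge2$ such that $\mathcal I_Z(d-1)$ is globally generated. Let $Z_1,\dots,Z_s$ be the supports of its codimension two irreducible components, and assume for each $i$ that*

*(a) $Z_i\not\subset\operatorname{Sing}X$;*

*(b) $Z$ has embedding dimension at most $n-1$ at a general point of $Z_i$.*

*Then a general $Y\in|H^0(X,\mathcal I_Z(d))|$ has the following properties.*

1. *$Y$ is integral and regular in codimension one. The map*
$$\alpha:\mathbb Z^s\oplus\operatorname{Cl}X\to\operatorname{Cl}Y,\qquad (a_1,\dots,a_s,L)\mapsto\sum a_iZ_i+L|_Y,$$
*is an isomorphism if $n\ge4$, and is injective with finitely generated cokernel if $n=3$.*
2. *$Y$ is normal if and only if*
$$\operatorname{depth}\mathcal O_{X,z}\ge\min(3,\dim\mathcal O_{X,z})\quad\text{for every scheme point }z\in Z.\tag{D}$$

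This is the main theorem of Brevik and Nollet [BN, Theorem 1.1], with the same hypotheses and the same conclusion about class groups. The one difference is that [BN] asserts that $Y$ is always normal. That assertion is false, as the example in §4 shows, and part 2 proves it in exactly the cases where it is true. Condition (D) holds whenever $X$ is smooth, or merely Cohen–Macaulay, along $Z$. In all cases $Y$ and its normalization have the same class group.

### Previous proofs

For a smooth ample divisor on a smooth variety, the result is the Grothendieck–Lefschetz theorem [G]. Ravindra and Srinivas [RS] extended it to class groups of normal varieties, for ample systems without base points. Brevik and Nollet treated base loci in $\mathbb P^N$ in [BN0], and the general case in [BN].

The proof in [BN] is the only proof of the general case that I know. It has two layers.

* The first is a reduction to [RS]. It blows up $Z$, removes a bad locus, and determines the exceptional divisor and the singularities of the blow-up in local coordinates. It then proves the exceptional classes independent by cutting down to surfaces, normalizes, and compares $Y$ with its strict transform.
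* The second is the proof in [RS], which establishes two Lefschetz conditions for a formal completion of a resolution. The condition Lef is proved with formal duality and an Artin–Rees theorem for higher direct images. The condition ALeff is proved with a relatively ample exceptional divisor and finiteness and stabilization results for $H^1$ of the formal scheme.

There are two other approaches to the case without base locus. Fakhruddin's proof over $\mathbb C$, sketched in the appendix of [RS], uses stratified Morse theory and mixed Hodge theory. Ji [J] uses relative Jacobians and degeneration, and obtains surjectivity for very general members.

### What is new

We derive Theorem 1 from the following statement, in which neither singularities nor base loci appear. A *trivialization* of a line bundle is a nowhere vanishing section.

**Theorem 2.** *Let $U\subset\mathbb P^r$ be a smooth locally closed subvariety of dimension $n\ge3$, and let $V$ be a general hyperplane section of $U$.*

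*(A) For every line bundle $L$ on $U$, every trivialization of $L|_V$ extends to a trivialization of $L$.*

*(B) The map $\operatorname{Pic}U\to\operatorname{Pic}V$ is surjective if $n\ge4$, and has finitely generated cokernel if $n=3$.*

Theorem 2 could itself be deduced from [RS] (see §4 and [BN, Proposition 2.8]). The contribution of this paper is the proof, which simplifies both layers.

* **The base locus is deleted.** We take $U=X_{\rm reg}\setminus Z$. A relation among the $Z_i$ in $\operatorname{Cl}Y$ is given by a unit on $V$, and (A) shows that this unit is constant. This replaces the whole study of the blow-up.
* **Algebraization becomes a dimension count.** One telescoping inequality, (3.6) below, shows that the obstructions to lifting sections are supported in codimension two, where divisor classes do not see them. This replaces the proof of ALeff. Of Lef we need only the case of the bundles $\mathcal O(m)$, which is immediate from vanishing.

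Lifting to infinitesimal neighbourhoods and forming a graded module of sections are ideas from Grothendieck's method [G]. Working on a resolution, and the argument for finite generation when $n=3$, follow [RS]. Step 1 of §3.2 plays the role of [RS, Theorem 2(b)], and is a form of the classical negativity argument for contracted divisors. No result of [BN] or [RS], and no other Grothendieck–Lefschetz theorem, is used in the proof.

### Standard results used

Besides basic facts on coherent sheaves and divisors from [H], we use Hironaka's resolution of singularities and the following.

* **Bertini.** For a morphism from a smooth variety to $\mathbb P^r$, the preimage of a general hyperplane is smooth. It is irreducible if the image has dimension $\ge2$ ([H, III.10.9], [L, Theorem 3.3.1]). A general hyperplane section of a normal quasi-projective variety is normal (Seidenberg; see [FOV, §3.4]).
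* **Vanishing.** If $B$ is a big and globally generated line bundle on a smooth projective variety $T$, then $H^i(T,B^{-1})=0$ for $i<\dim T$ [L, Theorem 4.3.1].
* **Hodge index.** If divisors $D,G$ on a smooth projective surface satisfy $D^2>0$, $D\cdot G=0$ and $G^2\ge0$, then $G$ is numerically trivial [H, V.1.9 and V.1.9.1].
* **Picard variety** (only for the cokernel when $n=3$). For a smooth projective variety $T$, the group $\operatorname{Pic}^0T$ is an abelian variety with tangent space $H^1(T,\mathcal O_T)$, and $\operatorname{Pic}T/\operatorname{Pic}^0T$ is finitely generated.

Recall also that a line bundle on an open subset of a smooth variety extends to the whole variety, and that removing a closed subset of codimension $\ge2$ does not change the class group [H, II.6.5 and II.6.16].

## 2. Theorem 2 implies Theorem 1

Put $U=X_{\rm reg}\setminus Z$ and $V=Y\cap U$. Since $X$ is normal and projective and $X\setminus U$ has codimension $\ge2$,
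$$\operatorname{Cl}X=\operatorname{Pic}U,\qquad H^0(U,\mathcal O_U)=K.$$

Let sections $f_a$ generate $\mathcal I_Z(d-1)$, and let $x_b$ be the coordinates of $\mathbb P^N$. On $X\setminus Z$, the products $f_ax_b$ define the graph of the morphism $(f_a)$ followed by a Segre embedding. Hence $H^0(\mathcal I_Z(d))$ embeds $X\setminus Z$ as a locally closed subvariety of a projective space. In this embedding $V$ is a general hyperplane section of $U$, so it is smooth and irreducible.

**The divisors of $Y$ outside $V$.** By (a), no $(n-2)$-dimensional component of $\operatorname{Sing}X$ lies in the base locus $Z$. So $\dim(Y\cap\operatorname{Sing}X)\le n-3$, and $Y\setminus V$ is the union of the $Z_i$ and a closed set of dimension $\le n-3$. As a Cartier divisor on a normal variety, $Y$ has pure dimension $n-1$ and no embedded points. Thus $V$ is dense in $Y$, and $Y$ is integral.

By (a) and (b), each $Z_i$ contains a closed point $z\in X_{\rm reg}$ with $\mathcal I_{Z,z}\not\subset\mathfrak m_z^2$. Since $\mathcal I_Z(d)$ is globally generated, a general $Y$ is smooth at $z$, and hence at the generic point of $Z_i$. So $Y$ is regular in codimension one. The restriction map in Theorem 1 is the usual one,
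$$\operatorname{Cl}X=\operatorname{Pic}X_{\rm reg}\to\operatorname{Cl}(Y\cap X_{\rm reg})=\operatorname{Cl}Y.$$

**The class group.** We claim that the localization sequence
$$0\to\bigoplus_i\mathbb Z\,Z_i\to\operatorname{Cl}Y\to\operatorname{Pic}V\to0$$
is exact. Only injectivity on the left needs proof. If $\sum a_iZ_i=\operatorname{div}\varphi$, then $\varphi$ is a unit on $V$. By (A) for $L=\mathcal O_U$, it extends to $U$, so it is constant. Thus all $a_i$ vanish.

It follows that the kernel and cokernel of $\alpha$ are isomorphic to those of $\operatorname{Pic}U\to\operatorname{Pic}V$. This kernel is zero by (A), and the cokernel is described by (B). This proves part 1.

**Normality.** By Bertini, $Y\setminus Z$ is normal. For $z\in Z$, both the depth and the dimension of $\mathcal O_{Y,z}$ are one less than those of $\mathcal O_{X,z}$. So (D) says exactly that $Y$ satisfies Serre's condition $S_2$ at the points of $Z$. Since $Y$ is regular in codimension one, Serre's criterion gives part 2. ∎

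## 3. Proof of Theorem 2

### 3.1. Setup

Let $P\subset\mathbb P^r$ be the closure of $U$. Choose a projective resolution $g:T\to P$ that is an isomorphism over $U$, such that $T\setminus U$ is a union of smooth prime divisors $E_j$. For a sheaf $F$ on $T$, write $F(m)=F\otimes g^*\mathcal O_P(m)$.

Let $\ell$ be a general linear form and $S\subset T$ its divisor of zeros. Thus $S\cap U=V$ and $\mathcal O_T(S)=\mathcal O_T(1)$. By Bertini we may assume:

* $S$ is smooth and irreducible, and meets $U$;
* each divisor $E_j|_S$ is smooth (possibly empty), and is irreducible if $\dim g(E_j)\ge2$;
* $S$ contains no component of any $E_i\cap E_j$ with $i\ne j$, so no two of the $E_j|_S$ share a component.

These are the only conditions imposed on $\ell$. In particular, they do not depend on any line bundle.

If $E_j|_S$ has more than one component, then $g(E_j)$ is a curve. Being smooth, $E_j|_S$ is then a disjoint union of smooth connected fibres of the Stein factorization $E_j\to B_j$, where $B_j$ is a smooth irreducible curve. Consequently:

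$(*)$ *If $E_j|_S$ has more than one component, then its components are numerically equivalent cycles on $T$, and $g$ contracts each of them to a point.*

The bundles $\mathcal O_T(1)$ and $\mathcal O_S(1)$ are big and globally generated. So for $k\ge1$,
$$H^i(T,\mathcal O_T(-k))=0\quad(i<n),\qquad H^i(S,\mathcal O_S(-k))=0\quad(i<n-1).\tag{3.1}$$
Let $S_k\subset T$ be the subscheme defined by $\ell^k$. The ideal of $S_k$ in $S_{k+1}$ is $\mathcal O_S(-k)$.

### 3.2. Proof of (A)

Let $u$ be a trivialization of $L|_V$, and extend $L$ to a line bundle on $T$. Then $u$ is a rational section of $L|_S$, and its divisor $G$ is supported on $\bigcup E_j|_S$.

**Step 1: we can choose the extension so that $G=0$.** Twisting $L$ by $\sum c_jE_j$ leaves $L|_U$ unchanged and adds $\sum c_jE_j|_S$ to $G$. We may therefore assume that, for each nonempty $E_j|_S$, the least coefficient of $G$ along its components is $0$.

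Then $G$ is effective. Each component $C$ of $G$ lies in some $E_j|_S$ that has another component $C'$ not occurring in $G$. Let $A$ be very ample on $T$. By $(*)$, the image $g(C)$ is a point, and on $S$ we have
$$G\cdot C\cdot A^{n-3}=L\cdot C\cdot A^{n-3}=L\cdot C'\cdot A^{n-3}=G\cdot C'\cdot A^{n-3}\ge0.$$

Let $\Sigma\subset S$ be a smooth surface cut out by $n-3$ general members of $|A|$. Summing over the components $C$, with their multiplicities, gives
$$(G|_\Sigma)^2\ge0,\qquad G|_\Sigma\cdot\mathcal O_\Sigma(1)=0.$$
Also $\mathcal O_\Sigma(1)^2>0$, because $\Sigma$ meets $U$. By the Hodge index theorem, $G|_\Sigma$ is numerically trivial. Hence $G\cdot A^{n-2}=0$, and the effective divisor $G$ is zero.

**Step 2: extending $u$.** Now $u$ trivializes $L|_S$. Since $H^1(S,\mathcal O_S(-k))=0$ for $k\ge1$, it lifts to compatible trivializations $u_k$ of $L|_{S_k}$.

For some $m>0$ the sheaf $(g_*L)(m)$ is globally generated, so there is a section $t\in H^0(T,L(m))$ with $t|_S\ne0$. By (3.1), the restriction map
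$$H^0(T,\mathcal O_T(m))\to H^0(S_k,\mathcal O_{S_k}(m))$$
is bijective for all $k>m$. The compatible sections $t/u_k$ therefore come from a single $f\in H^0(T,\mathcal O_T(m))$. That is, $t=fu_k$ on $S_k$ for every $k$.

At a point $x\in S$, in local trivializations, this gives $(t,\ell^k)=(f,\ell^k)$ as ideals of $\mathcal O_{T,x}$, for all $k$. By Krull's intersection theorem, $(t)=(f)$. Thus $t/f$ is a rational section of $L$ whose divisor misses $S$ and whose restriction to $S$ is $u$.

Every prime divisor of $T$ that meets $U$ has positive-dimensional image in $\mathbb P^r$, and so meets $S$. Hence $t/f$ has no zeros or poles on $U$. It is the required trivialization. ∎

### 3.3. Proof of (B)

By (3.1), $H^1(T,\mathcal O_T)\to H^1(S,\mathcal O_S)$ is bijective, so $\operatorname{Pic}^0T\to\operatorname{Pic}^0S$ is surjective. The cokernel of $\operatorname{Pic}U\to\operatorname{Pic}V$ is therefore a quotient of the finitely generated group $\operatorname{Pic}S/\operatorname{Pic}^0S$. This settles $n=3$.

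Let $n\ge4$. The map $\operatorname{Pic}S\to\operatorname{Pic}V$ is surjective, and very ample bundles generate $\operatorname{Pic}S$. So it suffices to extend $M|_V$ to $U$ when $M$ is the inverse of a very ample bundle on $S$. For such $M$, the vanishing theorem gives
$$H^0(S,M(j))=H^1(S,M(j))=0\qquad(j\le0).\tag{3.2}$$

**Step 1: a graded module.** Since $H^2(S,\mathcal O_S(-k))=0$ for $k\ge1$, the sequences
$$0\to\mathcal O_S(-k)\xrightarrow{\,a\mapsto1+a\,}\mathcal O_{S_{k+1}}^*\to\mathcal O_{S_k}^*\to1$$
show that $M=M_1$ lifts to compatible line bundles $M_k$ on $S_k$. Put $M_0=0$. Let $R$ be the homogeneous coordinate ring of $P$, and define graded $R$-modules $\Gamma$ and $W$ by
$$\Gamma_m=\varprojlim_kH^0(M_k(m)),\qquad W_m=H^0(M(m)).$$
The module $W$ vanishes in degrees $\le0$. By Serre's theorems it is finitely generated, with associated sheaf $g_*M$.

The kernel of $M_{k+1}(m)\to M_k(m)$ is $M(m-k)$. By (3.2), the inverse system defining $\Gamma_m$ is therefore constant for $k\ge\max(m,0)$. Thus $\Gamma_m=0$ for $m\le0$, and $\Gamma_m=H^0(M_m(m))$ for $m\ge0$. For $m\ge1$, the sequence
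$$0\to M_{m-1}(m-1)\xrightarrow{\ \ell\ }M_m(m)\to M(m)\to0$$
now gives the exact sequence
$$0\to\Gamma_{m-1}\xrightarrow{\ \ell\ }\Gamma_m\to W_m\to H^1(M_{m-1}(m-1))\to H^1(M_m(m))\to H^1(M(m)).\tag{3.3}$$
Let $Q$ be the cokernel of the restriction map $\Gamma\to W$. We obtain an exact sequence of graded $R$-modules
$$0\to\Gamma(-1)\xrightarrow{\ \ell\ }\Gamma\to W\to Q\to0.\tag{3.4}$$
Both $Q$ and $\Gamma/\ell\Gamma\subset W$ are finitely generated. Lifts of homogeneous generators of $\Gamma/\ell\Gamma$ generate $\Gamma$, by induction on the degree. So $\Gamma$ is finitely generated too.

**Step 2: the support of the sheaf $\widetilde Q$ has dimension at most $n-3$.** The positive-dimensional fibres of $g|_S$ lie in $S\setminus V$, which has dimension $\le n-2$. Their images form a set of dimension $\le n-3$, and this set contains the support of $R^1g_*M$. By the Leray spectral sequence and Serre vanishing, for $m\gg0$,
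$$h^1(S,M(m))=h^0\bigl(P,(R^1g_*M)(m)\bigr)=O(m^{n-3}).\tag{3.5}$$

Put $b_m=h^1(M_m(m))$, so that $b_0=0$. Counting dimensions in (3.3) gives
$$\dim Q_m\le b_{m-1}-b_m+h^1(S,M(m)).\tag{3.6}$$
The terms $b_{m-1}-b_m$ telescope, so
$$\sum_{j=1}^m\dim Q_j\le\sum_{j=1}^mh^1(S,M(j))=O(m^{n-2}).$$
If $\operatorname{Supp}\widetilde Q$ has dimension $e\ge0$, then the Hilbert polynomial of $Q$ has degree $e$, and the left side grows like $m^{e+1}$. Hence $e\le n-3$.

**Step 3: the extension.** Put $F=\widetilde\Gamma|_U$ and $V'=V\setminus\operatorname{Supp}\widetilde Q$. On $U\setminus\operatorname{Supp}\widetilde Q$, the sequence (3.4) gives an exact sequence of coherent sheaves
$$0\to F(-1)\xrightarrow{\ \ell\ }F\to M|_{V'}\to0.$$
Let $x\in V'$ and $\mathcal O=\mathcal O_{U,x}$. Then $F_x/\ell F_x\cong\mathcal O/(\ell)$, so Nakayama's lemma gives $F_x\cong\mathcal O/J$ for an ideal $J\subset(\ell)$. Since $\ell$ is a nonzerodivisor on $F_x$, we have $J=\ell J$. By Nakayama's lemma again, $J=0$.

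So $F$ is a line bundle on an open neighbourhood of $V'$ in $U$. Extend it from there to a line bundle $L$ on the smooth variety $U$. Then $L|_{V'}\cong M|_{V'}$. By Step 2, $V\setminus V'$ has codimension $\ge2$ in the smooth variety $V$. Hence $L|_V\cong M|_V$. ∎

This completes the proofs of Theorems 2 and 1.

## 4. Two complements

**Example: normality can fail.** Let $A$ be a projectively normal abelian variety of dimension $n-1\ge2$, with homogeneous coordinate ring $R$ and irrelevant ideal $\mathfrak m$. The projective cone $X$ over $A$ is normal. Its local ring at the vertex $p$ has depth exactly $2$, because
$$H^2_{\mathfrak m}(R)=\bigoplus_{m\in\mathbb Z}H^1(A,\mathcal O_A(m))\supset H^1(A,\mathcal O_A)\ne0.$$
Take $Z=\{p\}$ and any $d\ge2$. Then $\mathcal I_Z(d-1)$ is globally generated, and (a) and (b) are vacuous. Every member $Y$ has depth $1$ and dimension $n-1\ge2$ at $p$, so no member is normal.

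The step that fails in [BN] is the claim, in the proof of Theorem 2.9 there, that a Cartier divisor on a normal variety satisfies $S_2$. It was already known that hyperplane sections through a normal point need not be normal; see Kuan [K].

**Remark: comparison when [RS] is taken as known.** The argument of §2 is also shorter than that of [BN] when both may quote [RS], because Theorem 2 then follows in a few lines.

Let $P'$ be the normalization of the closure of $U$, and let $D_j$ be the prime divisors in $P'\setminus U$. Let $H\subset P'$ be the preimage of a general hyperplane. By Bertini, the $D_j|_H$ are distinct, and they are exactly the prime divisors in $H\setminus V$. So restriction maps the exact sequence
$$0\to\mathcal O(U)^*/K^*\to\bigoplus_j\mathbb Z D_j\to\operatorname{Cl}P'\to\operatorname{Pic}U\to0$$
to the corresponding sequence for $V\subset H$, and is bijective on the groups of boundary divisors. By [RS, Theorem 1], the map $\operatorname{Cl}P'\to\operatorname{Cl}H$ is injective with finitely generated cokernel, and is bijective if $n\ge4$. A diagram chase gives Theorem 2. Section 3 makes this citation unnecessary.
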